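\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Groth}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\st}{st}

\title{Stability of products in equivariant quantum K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

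\begin{document}

\begin{abstract}
We show that products of Schubert classes in the equivariant quantum K-theory of the complete flag variety stabilize at exactly the same point as products of Schubert polynomials, and we find the simple reflections that appear, for any number of factors. This extends a theorem of Hardt and Wallach on double Grothendieck polynomials. The main step holds in every Lie type: if a simple reflection is absent from a product in equivariant K-theory, then the quantum product and all genus-zero Gromov--Witten classes of the factors can be computed on a Levi subgroup. We also refine the Hardt--Wallach theorem to the weak order and prove that the refinement is best possible. Our tools are torus localization and formulas of Graham--Willems and Hamaker--Pechenik--Speyer--Weigandt.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{equivariant quantum K-theory} $QK_T(X)$ of a flag variety $X=G/B$ was constructed by Givental \cite{Givental} and Lee \cite{Lee}. It deforms $K_T(X)$, with one parameter $Q_i$ for each simple root, and has a basis of Schubert classes $\cO^w$ indexed by the Weyl group. In type A these classes are represented by \emph{quantum double Grothendieck polynomials} \cite{MNS}. Setting $Q=0$, forgetting the torus and taking lowest-order terms produce seven further rings, so that there are eight in all:
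\begin{equation}\label{eq:rings}
H^*,\quad H_T^*,\quad K,\quad K_T,\quad QH,\quad QH_T,\quad QK,\quad QK_T.
\end{equation}

A permutation can be regarded as an element of larger and larger symmetric groups, by adding fixed points on either side. A product of Schubert classes may gain terms as this happens, and one would like to know when it stops changing. Hardt and Wallach answered this question for Schubert polynomials \cite{HW1}, with formulas $\Xi(u,v)$ and $\Omega(u,v)$ for the \emph{forward-} and \emph{back-stability numbers}. They then proved that the same two numbers govern all four non-quantum rings in \eqref{eq:rings}, and found the simple reflections appearing in the product \cite{HW2}. One consequence is a finiteness conjecture of Lam, Lee, and Shimozono \cite{LLS}, first proved by Anderson \cite{Anderson}. The distribution of $\Xi(u,v)$ is studied in \cite{HHY}.

In the quantum rings, only upper bounds appear to be known. Stable products of equivariant quantum Schubert polynomials were considered by Anderson and Chen \cite{AC}. For $u,v\in S_n$, Samuel showed that the product in $QH_T$ involves only permutations in $S_{n+L}$, where $L$ is the number of nonzero entries in the code of $v^{-1}$ \cite{Samuel1}, and that the product in $QK_T$ involves only permutations in $S_{2n-1}$ \cite{Samuel2}.

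Here we give (i) the exact stabilization point, in both directions, for all eight rings, (ii) a comparison of quantum and classical products in every Lie type, and (iii) the complete list of weak order and Bruhat order lower bounds on which cohomology and K-theory always agree.

\subsection{Main Results}

Let $S_\Z$ be the group of permutations of $\Z$ that move finitely many integers, with simple reflections $s_i$. Write $\supp w$ for the set of letters in a reduced word for $w$. A \emph{window} is an interval $[a,b]\subseteq\Z$. Let $S_{[a,b]}$ be the group generated by $s_a,\ldots,s_{b-1}$, and let $\Fl_{[a,b]}$ be the variety of complete flags in a space with basis $e_a,\ldots,e_b$. Throughout, $\bu=(u_1,\ldots,u_m)$ is a list of Weyl group elements, and its \emph{product} is the product of the corresponding Schubert classes.

\begin{definition}
For $u\in S_\Z$, let
\begin{align*}
\Lambda_{[a,b]}(u)&=|\{j\in(a,b]\mid u(i)>u(j)\text{ for some }i\in[a,j)\}|,\\
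\lambda_{[a,b]}(u)&=|\{i\in[a,b)\mid u(i)>u(j)\text{ for some }j\in(i,b]\}|.
\end{align*}
Extend both statistics to lists by summing. Let $J(\bu)$ be the finite set of $k\in\Z$ for which at least one of the following holds:
\begin{equation}\label{eq:J}
\begin{aligned}
&k\in\supp u_t&&\text{for some }t,\\
&\Lambda_{[a,k]}(\bu)>k-a&&\text{for some }a<k,\\
&\lambda_{[k+1,b]}(\bu)>b-k-1&&\text{for some }b>k+1.
\end{aligned}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\bu$ be a list in $S_\Z$, and let $[a,b]$ be a window with $J(\bu)\subseteq[a,b-1]$. Expand the product of $\bu$ in any of the eight rings \eqref{eq:rings} of $\Fl_{[a,b]}$. Then
\begin{enumerate}
\item[(a)] the union of the supports of the permutations that appear is exactly $J(\bu)$,
\item[(b)] the parameter $Q_k$ does not appear unless $k\in J(\bu)$,
\item[(c)] the expansion does not depend on the window.
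\end{enumerate}
\end{theorem}

By (a), every window that violates the hypothesis loses a term. So in all eight rings the forward-stability number is $1+\max J(\bu)$ and the back-stability number is $1-\min J(\bu)$. For two factors and the four non-quantum rings, part (a) is \cite[Theorem~1, Corollary~2]{HW2}, where $J$ is described by a different formula. In particular, for two factors our numbers are $\Xi(u,v)$ and $\Omega(u,v)$. We also obtain the quantum form of the Lam--Lee--Shimozono conjecture.

\begin{corollary}
The limit of the product of $\bu$ in $QK_T(\Fl_{[a,b]})$ as $a\to-\infty$ and $b\to\infty$ exists, and it has finitely many terms $Q^d\cO^w$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(c) the limit is a product in one finite-dimensional flag variety. Such products are finite by theorems of Kato \cite{Kato} and Anderson--Chen--Tseng \cite{ACT}.
\end{proof}

Now let $G$ be any connected complex reductive group, with Weyl group $W$ and flag variety $X$. Let $\cO^w$ be the class of the structure sheaf of $\overline{B^-wB/B}$. For $m\ge2$, let $\cM=\overline{\cM}_{0,m+1}(X,d)$ be the stack of stable maps of degree $d=\sum d_i\alpha_i^\vee$. It has evaluation maps $\ev_0,\ldots,\ev_m$ and a map $\st:\cM\to\overline{M}_{0,m+1}$. For $\kappa\in K(\overline{M}_{0,m+1})$, define the \emph{Gromov--Witten class}
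\[
\Gamma_d(\bu;\kappa)=\ev_{0*}\Big(\st^*\kappa\cdot\prod_{t=1}^m\ev_t^*\cO^{u_t}\Big)\in K_T(X).
\]
Its pairings with classes on $X$ are the genus-zero K-theoretic Gromov--Witten invariants.

Fix a node $k$ of the Dynkin diagram, and let $I$ be the set of remaining nodes. Let $W_I\subseteq W$ be the parabolic subgroup, and let $X_I\subseteq X$ be the flag variety of the corresponding Levi subgroup. We mark objects attached to $X_I$ with an $I$. Let $\iota:K_T(X_I)\to K_T(X)$ be the linear map that sends the Schubert class of $w\in W_I$ to $\cO^w$. Say that $\bu$ \emph{misses} $k$ if its product in $K_T(X)$ involves only elements of $W_I$.

\begin{theorem}\label{thm:levi}
Suppose that $\bu$ misses $k$.
\begin{enumerate}
\item[(a)] For all $d$ and $\kappa$, we have $\Gamma_d(\bu;\kappa)=\iota\,\Gamma^I_{d'}(\bu;\kappa)$, where $d'=d-d_k\alpha_k^\vee$.
\item[(b)] The product of $\bu$ in $QK_T(X)$ is the image under $\iota$ of its product in $QK_T(X_I)$.
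\end{enumerate}
Hence, in every Lie type, the products of $\bu$ in $QK_T(X)$ and in $K_T(X)$ involve the same simple reflections, and $Q_k$ can appear only if $s_k$ does.
\end{theorem}

Outside type A, $K_T$ cannot be replaced by cohomology here (Remark~\ref{rem:typeC}). The proof bounds the degrees of the terms in a localization formula. This idea goes back to the rigidity theorem of Atiyah and Hirzebruch \cite{AH}, and Lemma~\ref{lem:recognition} is modeled on the uniqueness of stable envelopes \cite{MO}. The new ingredient is an inequality for trees in the Coxeter complex (Lemma~\ref{lem:tree}).

Our last result returns to classical products in type A. Call $z\in S_\Z$ an \emph{$H$-term} of $\bu$ if it appears in the cohomology product for all large windows, and define \emph{$K$-terms} and \emph{$K_T$-terms} in the same way. The Hardt--Wallach theorem says that $s_k$ lies below an $H$-term in Bruhat order as soon as it lies below a $K_T$-term. We determine exactly how far this comparison extends. Let $\le_L$ be the left weak order.

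\begin{theorem}\label{thm:weak}
Let $w\in S_\Z$.
\begin{enumerate}
\item[(a)] Suppose that $w$ avoids $321$, $3412$ and $2413$. Then for every $\bu$, we have $w\le_Lz$ for some $K_T$-term $z$ if and only if $w\le_Lz$ for some $H$-term $z$.
\item[(b)] Every other $w$ is a $K$-term of a pair $(u,v)$ with $\ell(u)+\ell(v)<\ell(w)$, so the equivalence in \textup{(a)} fails for $w$.
\item[(c)] With Bruhat order in place of $\le_L$, the equivalence holds for every $\bu$ if and only if $\ell(w)\le1$.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:wedge} decides the condition in (a) by explicit inequalities. A related result is the formula of Gao and Zhu \cite{GZ} for equivariant cohomology structure constants indexed by a boolean element $w$.

\section{Permutations}\label{sec:permutations}

Let $\Inv(w)=\{(i,j)\mid i<j,\ w(i)>w(j)\}$. Then $v\le_Lw$ if and only if $\Inv(v)\subseteq\Inv(w)$, and $k\in\supp w$ if and only if $w$ has an inversion $(i,j)$ with $i\le k<j$. Let $u|_{[a,b]}$ be the element of $S_{[a,b]}$ whose inversions are those of $u$ that lie in $[a,b]$. Thus $u|_{[a,b]}\le_Lu$. We apply restriction and $\le_L$ to lists entry by entry. It is immediate from the definitions that $\bv\le_L\bu$ implies $J(\bv)\subseteq J(\bu)$, and that
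\begin{equation}\label{eq:superadditive}
\Lambda_{[a,i]}(\bu)+\Lambda_{[i,k]}(\bu)\le\Lambda_{[a,k]}(\bu)\qquad\text{for }a\le i\le k.
\end{equation}

In the non-quantum rings, the coefficient of $z$ is the same for all windows that contain $z$ and the $u_t$. After a shift of indices, it is a coefficient in a product of Schubert polynomials $\Sch_u$ or of double Grothendieck polynomials $\Groth_u$. The \emph{flip} of $S_\Z$, given by conjugation by $i\mapsto1-i$, preserves $\le_L$ and the cohomology structure constants, and it exchanges $\Lambda$ and $\lambda$. Say that $w$ is \emph{$H$-covered} by $\bu$ if $w\le_Lz$ for some $H$-term $z$, and define \emph{$K_T$-covered} likewise.

We write $\Groth_w$ in multiplicative variables. The $y_j$ are the characters of $T$, and $x_i$ is the class of the $i$th tautological line, which restricts to $y_{\sigma(i)}$ at the fixed point $\sigma$. If the code of $w$ is a partition $\mu$, then
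\begin{equation}\label{eq:dominant}
\Groth_w=\prod_i\prod_{j\le\mu_i}(1-x_i/y_j).
\end{equation}
If $s_iw<w$, then $\Groth_{s_iw}$ is obtained from $\Groth_w$ by a Demazure operator in the $y$ variables alone. For $w\in S_n$, $\Groth_w$ is a polynomial in the ratios $x_i/y_j$ with $i,j\le n$. If $u$ and $v$ lie in disjoint windows, then $\Groth_{uv}=\Groth_u\Groth_v$ and $\Sch_{uv}=\Sch_u\Sch_v$.

The next lemma uses the familiar device of passing to a dominant permutation, as in \cite{Samuel1}.

\begin{lemma}\label{lem:degree}
Let $u\in S_n$. The degree of $\Groth_u$ in $x_i$ is at most $\Lambda_{[i,n]}(u)$, and the degree of $\Sch_u$ in $x_1$ is exactly $\Lambda_{[1,n]}(u)$.
\end{lemma}

\begin{proof}
Let $A$ be the set of pairs $i<j$ in $[1,n]$ such that $u(i')>u(j)$ for some $i'\in[i,j)$. Take $i<j<l$. If $(j,l)\in A$, then $(i,l)\in A$. If $(i,l)\in A$ and $(j,l)\notin A$, then $u(i')>u(l)>u(j)$ for some $i'\in[i,j)$, so $(i,j)\in A$. Hence $A$ and its complement are transitive, and $A=\Inv(\tilde u)$ for some $\tilde u\ge_Lu$. The code of $\tilde u$ is the partition $(\Lambda_{[i,n]}(u))_i$. Since $\Groth_u$ comes from $\Groth_{\tilde u}$ by operators in $y$, the first claim follows from \eqref{eq:dominant}.

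The bound passes to $\Sch_u$, which is the lowest-degree part of $\Groth_u$ after the substitutions $x_i\mapsto1-x_i$ and $y_j\mapsto1$. It is attained by the top pipe dream of $u$ \cite{BB}, whose first row has one cross for each value of $u$ that is preceded by a larger value.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $\bv\le_L\bu$ and $w$ is $H$-covered by $\bv$, then $w$ is $H$-covered by $\bu$.
\end{lemma}

\begin{proof}
Let $z'\ge_Lw$ be an $H$-term of $\bv$, and shift so that all permutations involved move only positive integers. By \cite{HPSW}, the derivation $\nabla=\sum_i\partial/\partial x_i$ satisfies $\nabla\Sch_z=\sum_{s_iz<z}i\,\Sch_{s_iz}$. Put $f=\prod\Sch_{u_t}$ and $r=\sum(\ell(u_t)-\ell(v_t))$. Then $\nabla^rf$ is a nonnegative combination of products of Schubert polynomials, in which $\prod\Sch_{v_t}$ has positive coefficient. Since Schubert structure constants are nonnegative, $\Sch_{z'}$ appears in $\nabla^rf$. So it appears in $\nabla^r\Sch_z$ for some term $z$ of $f$, and then $z'\le_Lz$.
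\end{proof}

\begin{lemma}\label{lem:row}
Every list $\bv$ in $S_{[a,k]}$ has an $H$-term $z$ such that either $k\in\supp z$, or else $z\in S_{[a,k]}$ and $\Lambda_{[a,k]}(z)\ge\Lambda_{[a,k]}(\bv)$.
\end{lemma}

\begin{proof}
Shift so that $a=1$. By Lemma~\ref{lem:degree}, the polynomial $\prod\Sch_{v_t}$ has degree $\Lambda_{[1,k]}(\bv)$ in $x_1$, so some $\Sch_z$ in its expansion has at least this degree. The product involves only $x_1,\ldots,x_{k-1}$, so $z$ has no descent at $k$ or beyond. If $k\notin\supp z$, it follows that $z\in S_k$, and we apply Lemma~\ref{lem:degree} to $z$.
\end{proof}

\begin{example}
Take $\bu=(2147653,\,1547236)$, the pair used in \cite{HW2}. We have $\Lambda_{[4,k]}(\bu)=6$ for $k\ge7$, and $\lambda_{[k+1,7]}(\bu)=8$ for $k\le0$. Other windows give nothing more, and $J(\bu)=[-1,9]$. So the product in $QK_T$ is complete in $\Fl_{[-1,10]}$, and in no smaller window.
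\end{example}

\section{Proof of the main theorem}

We prove Theorem~\ref{thm:levi} first, and deduce Theorem~\ref{thm:main} from it.

\subsection{Degrees at fixed points}

Let $\rho$ be a rational cocharacter of $T$ with $\langle\rho,\alpha_k\rangle=-1$ and $\langle\rho,\alpha_i\rangle=0$ for $i\in I$. Grade the representation ring $R(T)$ by $\deg e^\mu=\langle\rho,\mu\rangle$. The \emph{top} and \emph{bottom degrees} of an element are the largest and smallest degrees that occur in it. Both are additive on products, so they extend to the fraction field. The top degree of $0$ is $-\infty$.

For a positive root $\beta$, let $\wt\beta=\deg e^{-\beta}\ge0$ be the coefficient of $\alpha_k$ in $\beta$. Extend $\wt$ to sets of roots by summing. For $\sigma\in W$, put $\Phi_\sigma=\Phi^+\cap\sigma\Phi^-$ and $h(\sigma)=\wt\Phi_\sigma$. Then $h(\sigma)=0$ if and only if $\sigma\in W_I$.

Choose a reduced word $(i_1,\ldots,i_l)$ for $\sigma$, and let $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ be the elements of $\Phi_\sigma$. The Graham--Willems formula \cite{Graham,Willems} states that
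\begin{equation}\label{eq:GW}
\cO^u|_\sigma=\sum_A(-1)^{|A|-\ell(u)}\prod_{j\in A}(1-e^{-\beta_j}),
\end{equation}
summed over the subwords $A$ with $0$-Hecke product $u$. In particular, the bottom degree of $\cO^u|_\sigma$ is nonnegative. Let $\varphi_u(\sigma)$ be its top degree. The top-degree part of the summand for $A$ is
\[
(-1)^{\ell(u)}\prod_{j\in A,\ \wt\beta_j>0}e^{-\beta_j}\prod_{j\in A,\ \wt\beta_j=0}(e^{-\beta_j}-1).
\]
These expressions have a common sign at a real point where every $e^{-\alpha_i}>1$, so they cannot cancel. Thus $\varphi_u(\sigma)$ is the largest weight $\sum_{j\in A}\wt\beta_j$ of a subword with Hecke product $u$. We record three consequences.
\begin{enumerate}
\item[(F1)] If $\sigma\in W_I$, then $\cO^u|_\sigma$ is homogeneous of degree $0$. If $\sigma\notin W_I$ and $u\in W_I$, then $\varphi_u(\sigma)<h(\sigma)$.
\item[(F2)] For any $u,\tau,i$ we have $\varphi_u(\tau)\le\varphi_{u'}(\tau s_i)+\wt(\Phi_\tau\setminus\Phi_{\tau s_i})$, with $u'=u$ or $u'=us_i<u$. If $\tau s_i>\tau$, we may take $u'=u$.
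\item[(F3)] If $us_i<u$ and $\sigma'=\max(\sigma,\sigma s_i)$, then $\varphi_u(\sigma')\ge\varphi_{us_i}(\sigma)+h(\sigma')-h(\sigma)$.
\end{enumerate}
For (F1), the first letter $k$ in the word for $\sigma$ has weight $1$ and cannot be used. For (F2) and (F3), choose a reduced word ending in $i$ for the longer of the two elements. Then delete this last letter from an optimal subword in (F2), and add it in (F3). A subword with Hecke product $us_i$ cannot already use it, since $i$ is not a descent of $us_i$.

\begin{lemma}\label{lem:recognition}
Let $\gamma\in K_T(X)$. Suppose that $\gamma|_\sigma$ is homogeneous of degree $0$ for $\sigma\in W_I$, and has all its degrees in $[0,h(\sigma))$ for $\sigma\notin W_I$. Then $\gamma=\iota(\gamma|_{X_I})$.
\end{lemma}

\begin{proof}
The restrictions $\cO^w|_\sigma$ with $w,\sigma\in W_I$ form a triangular matrix with entries of degree $0$. So the Schubert coefficients of $\gamma|_{X_I}$ have degree $0$. By (F1), the class $\gamma'=\gamma-\iota(\gamma|_{X_I})$ satisfies the same hypotheses as $\gamma$, and it vanishes on $W_I$.

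Suppose that $\gamma'\ne0$, and let $\sigma$ be minimal in Bruhat order among its terms. Then $\gamma'|_\sigma$ is a nonzero multiple of $\cO^\sigma|_\sigma=\prod_{\beta\in\Phi_\sigma}(1-e^{-\beta})$. So $\sigma\notin W_I$, and the top and bottom degrees of $\gamma'|_\sigma$ differ by at least $h(\sigma)$. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:criterion}
A list $\bu$ misses $k$ if and only if every $u_t$ lies in $W_I$ and
\begin{equation}\label{eq:criterion}
\sum_t\varphi_{u_t}(\sigma)<h(\sigma)\qquad\text{for all }\sigma\notin W_I.
\end{equation}
In that case the coefficients of the product have degree $0$, and the list still misses $k$ after either of the following moves:
\begin{enumerate}
\item[(a)] replacing $u_t$ by $u_ts_i$, where $u_ts_i<u_t$;
\item[(b)] replacing some of the entries by a single term $w$ of their product in $K_T(X)$.
\end{enumerate}
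\end{lemma}

\begin{proof}
The left side of \eqref{eq:criterion} is the top degree of the product at $\sigma$. So the stated conditions imply that $\bu$ misses $k$, by Lemma~\ref{lem:recognition}. Conversely, suppose that $\bu$ misses $k$. The product is nonzero and its terms lie above each $u_t$, so $u_t\in W_I$. Restricting to $X_I$ shows, as above, that the coefficients have degree $0$. Now (F1) gives \eqref{eq:criterion}.

For (a), take $\sigma\notin W_I$ and apply \eqref{eq:criterion} at $\sigma'=\max(\sigma,\sigma s_i)$. Use (F3) for the entry that changes. For the other entries use $\varphi_u(\sigma)\le\varphi_u(\sigma')$, which is part of (F2).

For (b), recall from \cite{AGM} that $(-1)^{\ell(u)+\ell(v)-\ell(w)}$ times the coefficient of $\cO^w$ in $\cO^u\cO^v$ is a polynomial in the $e^{-\alpha_i}-1$ with nonnegative coefficients. Hence there is no cancellation in iterated products, and every term of the new product is a term of the old one.
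\end{proof}

\begin{remark}\label{rem:typeC}
In type $C_3$, let $\alpha_3$ be the long simple root, and take $\bu=(s_3,s_3)$ and $k=1$. The cohomology product involves only $s_2s_3$. Let $\sigma$ be the reflection in $\beta=\alpha_1+\alpha_2+\alpha_3$. Then $\cO^{s_3}|_\sigma=1-e^{-2\beta}$ and $h(\sigma)=4$, so \eqref{eq:criterion} fails and $s_1$ appears in $K_T$.
\end{remark}

\subsection{Quantum stability}

Consider a finite rooted tree whose vertices are labeled by elements of $W$. Define its \emph{cost} to be
\[
c=h(\sigma)+\sum_{\tau\to\tau'}\wt(\Phi_{\tau'}\setminus\Phi_\tau),
\]
where $\sigma$ is the label of the root, and the sum is over edges from a parent labeled $\tau$ to a child labeled $\tau'$. The cost is at least $h(\tau)$ for every label $\tau$. So if $c=0$, all labels lie in $W_I$. Theorem~\ref{thm:levi} rests on the following inequality.

\begin{lemma}\label{lem:tree}
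Suppose that $\bu$ misses $k$. Place each $u_t$ at a vertex of a labeled tree of cost $c>0$, and let $\sigma_t$ be the label of that vertex. Then $\sum_t\varphi_{u_t}(\sigma_t)<c$.
\end{lemma}

We will use the following standard facts. The stack $\cM$ is smooth, proper and irreducible, and its coarse space is projective with rational singularities \cite{FP,KP}. If $p:Y\to Y'$ is a surjective equivariant morphism of projective varieties with rational singularities, and its general fiber is rational, then $p_*[\cO_Y]=[\cO_{Y'}]$; see \cite[Theorem~7.1]{Kollar} and \cite[Theorem~3.1]{BM}.

\begin{proof}[Proof of Theorem~\ref{thm:levi}(a)]
Write $\Gamma=\Gamma_d(\bu;\kappa)$ and fix $\sigma\in W$. Since $\ev_0$ is $G$-equivariant, the fiber $\cM_\sigma=\ev_0^{-1}(\sigma)$ is smooth. We apply the localization formula to this stack, as in \cite{GL} (see also \cite{KS}), after passing to a finite cover of $T$. It gives
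\begin{equation}\label{eq:localization}
\Gamma|_\sigma=\sum_Y\Big(\prod_{t}\cO^{u_t}|_{\sigma_t}\Big)\,\chi_T\Big(Y,\frac{\st^*\kappa}{e(N_Y)}\Big).
\end{equation}
Here $Y$ runs over the components of the $T$-fixed locus of $\cM_\sigma$, the point $\sigma_t$ is $\ev_t(Y)$, $N_Y$ is the normal bundle, and $e(N)=\sum_j(-1)^j\bigwedge^jN^\vee$.

Let $n_Y$ be the sum of the positive degrees among the characters of $N_Y^\vee$, counted with multiplicity. Split $N_Y$ by characters and expand each factor of $1/e(N_Y)$ as a geometric series, in either direction. This shows that the last factor in \eqref{eq:localization} has top degree at most $-n_Y$ and nonnegative bottom degree. If $n_Y=0$, then its degree $0$ part in the expansion from the top is $\chi_T(Y,\st^*\kappa/e(N_Y^0))$, where $N_Y^0$ is the degree $0$ part of $N_Y$.

\emph{Step 1: a lower bound for $n_Y$.}
Take a stable map $f:C\to X$ in $Y$. Its nodes and marked points map to $X^T$, and each noncontracted component of $C$ meets $f^{-1}(X^T)$ in two points. Form the tree whose vertices are the connected components of $f^{-1}(X^T)$, labeled by their images, and whose edges are the noncontracted components. Keep only the subtree spanned by the vertices that contain marked points, and root it at the vertex containing the marked point $0$. Let $c$ be its cost.

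Let $E$ be an edge from $\tau$ to $\tau'$, and let $\beta\in\Phi_{\tau'}\setminus\Phi_\tau$. The root vector of $\beta$ defines a vector field on $X$ that vanishes at $\tau$ but not at $\tau'$. Pull it back to $E$ and to the part of $C$ beyond $E$, and extend by zero. The result is a section $\xi_{E,\beta}$ of $f^*T_X$ that vanishes at the marked point $0$. It defines a tangent vector to $\cM_\sigma$ with character $e^\beta$.

These tangent vectors are linearly independent. Indeed, the far end of each edge is a node or a marked point, so infinitesimal automorphisms of $C$ vanish there. At the far end of $E$, the sections $\xi_{E,\beta}$ take nonzero values with distinct weights, and $\xi_{E',\beta'}$ vanishes unless $E'$ lies on the path from the root to $E$. So evaluation at the far ends is triangular. We conclude that
\[
n_Y\ge c-h(\sigma).
\]

\emph{Step 2: the degrees of $\Gamma|_\sigma$.}
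Every term of \eqref{eq:localization} has nonnegative bottom degree. If $c>0$, then by Step 1 and Lemma~\ref{lem:tree} the term has top degree less than $h(\sigma)$. If $c=0$, then $\sigma$ and all $\sigma_t$ lie in $W_I$, and the term has top degree at most $-n_Y$. So $\Gamma$ satisfies the hypotheses of Lemma~\ref{lem:recognition}, and $\Gamma=\iota(\Gamma|_{X_I})$. Moreover, for $\sigma\in W_I$ only the components with $n_Y=0$ contribute in degree $0$. Therefore
\begin{equation}\label{eq:limit}
\Gamma|_\sigma=\sum_{n_Y=0}\Big(\prod_t\cO^{u_t}|_{\sigma_t}\Big)\,\chi_T\Big(Y,\frac{\st^*\kappa}{e(N_Y^0)}\Big)\qquad\text{for }\sigma\in W_I.
\end{equation}

\emph{Step 3: identifying $\Gamma|_{X_I}$.}
A component of the $\rho$-fixed locus of $\cM$ with no normal direction of negative degree attracts an open set under the flow of $\rho$. Since $\cM$ is irreducible, there is at most one such component. We describe it.

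Let $Z\subseteq\cM$ be the locus of \emph{combs} of the following kind. The handle is a map $\mathbb{P}^1\to X_I$ of degree $d'$ that carries all the marked points. The $d_k$ teeth are lines of class $\alpha_k^\vee$, attached at distinct unmarked points. There is exactly one such line through each point of $X$. So $Z$ is fixed by $\rho$, and it is fibered over the space of handles, with fibers open in $\operatorname{Sym}^{d_k}\mathbb{P}^1$.

Let $P$ be the parabolic subgroup of type $I$. Any curve of degree $d'$ lies in a fiber of $X\to G/P$. So the stratum of stable maps with this dual graph and these degrees is fibered over $G/P$, with fiber $Z$. The normal space to $Z$ in the stratum is $\mathfrak g/\mathfrak p$, whose degrees are positive. The normal space to the stratum in $\cM$ is the sum, over the nodes, of the tensor product of the two tangent lines. The tangent line to the handle has degree $0$, and the tangent line to a tooth has degree $\deg e^{-\alpha_k}=1$. Hence the component we want is the closure $\cM^0$ of $Z$. In particular, every $\ev_t$ maps $\cM^0$ to $X_I$.

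For $\sigma\in W_I$, the space $T_\sigma X$ has no negative degrees. So the $Y$ with $n_Y=0$ are exactly the $T$-fixed components of $\cM^0\cap\cM_\sigma$. The map $\ev_0:\cM^0\to X_I$ is equivariant for the Levi subgroup, hence smooth, and \eqref{eq:limit} is the localization formula for its fiber. Thus $\Gamma|_{X_I}$ is given by the formula defining $\Gamma_d$, with $\cM^0$ in place of $\cM$ and $X_I$ in place of $X$.

Finally, removing the teeth is a dominant rational map $\cM^0\dashrightarrow\overline{\cM}_{0,m+1}(X_I,d')$. It has rational general fiber, and it commutes with $\st$ and the $\ev_t$. Both coarse spaces have quotient singularities, which are rational. Take an equivariant resolution of the graph of this map and push forward to each side. The projection formula gives $\Gamma|_{X_I}=\Gamma^I_{d'}(\bu;\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levi}(b)]
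Let $\mathrm{pt}$ be the class of a point, and define a linear operator by $\Psi(\cO^w)=\sum_dQ^d\,\Gamma_d(w,\mathrm{id};\mathrm{pt})$. It is the identity modulo $Q$, so it is invertible. The quantum product satisfies
\begin{equation}\label{eq:quantum}
\Psi(\cO^{u_1}\star\cdots\star\cO^{u_m})=\sum_dQ^d\,\Gamma_d(\bu;\mathrm{pt}).
\end{equation}
For $m=2$ this is the definition of $\star$, and for larger $m$ it is the splitting axiom \cite{Givental,Lee}.

If $w\in W_I$, then $(w,\mathrm{id})$ misses $k$, so part (a) gives $\Psi\iota=(1-Q_k)^{-1}\iota\Psi^I$. Let $\gamma$ be the product of $\bu$ in $QK_T(X_I)$. By part (a) again, and by \eqref{eq:quantum} for $X_I$, the right side of \eqref{eq:quantum} equals $(1-Q_k)^{-1}\iota\Psi^I(\gamma)=\Psi(\iota\gamma)$. This proves (b). The last sentence of the theorem follows, since setting $Q=0$ recovers the product in $K_T(X)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
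Contract edges with equal labels, and subdivide the others along minimal galleries. A minimal gallery from $\tau$ to $\tau'$ crosses each separating wall once, so the cost does not change. Adjacent labels now differ by right multiplication by a simple reflection.

We induct on the number of edges, for all lists at once. If there are no edges, the claim is \eqref{eq:criterion}. Otherwise choose a leaf other than the root. Let $\tau$ be its label, and let $\tau s_i$ be the label of its parent.

Consider the product of the entries placed at this leaf. If it vanishes at $\tau$, there is nothing to prove. By Lemma~\ref{lem:criterion}(b), its terms lie in $W_I$, and so its coefficients have degree $0$. Hence some term $w$ has $\varphi_w(\tau)$ at least the sum of the $\varphi_{u_t}(\tau)$ over these entries. By Lemma~\ref{lem:criterion}(b), we may replace these entries by $w$.

Removing the leaf leaves a tree of cost $c'=c-\wt(\Phi_\tau\setminus\Phi_{\tau s_i})$. Suppose that $c'>0$. Let $w'$ be given by (F2), and place it at the parent instead of $w$. The new list misses $k$ by Lemma~\ref{lem:criterion}(a), and the sum drops by at most $c-c'$. So the claim follows by induction. If $c'=0$, then all other labels lie in $W_I$ and $c=h(\tau)$. By (F1), the other entries contribute at most $0$, and $\varphi_w(\tau)<h(\tau)$.
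\end{proof}

\subsection{Stability in type A}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Shift the window to $[1,n]$, and let $k\in[1,n-1]$ lie outside $J(\bu)$. We check that $\bu$ misses $k$. Give $y_j$ degree $0$ for $j\le k$ and degree $1$ for $j>k$.

Let $u$ be an entry of $\bu$. By \eqref{eq:J}, we have $u=u'u''$ with $u'\in S_{[1,k]}$ and $u''\in S_{[k+1,n]}$, so $\cO^u=\cO^{u'}\cO^{u''}$. By Lemma~\ref{lem:degree}, $\cO^{u'}$ is represented by a polynomial in the ratios $x_i/y_l$ with $i,l\le k$, of degree at most $\Lambda_{[i,k]}(u)$ in $x_i$. Passing to dual flags replaces $x_j$ and $y_j$ by $x_{n+1-j}^{-1}$ and $y_{n+1-j}^{-1}$, and conjugates permutations by the longest element. So $\cO^{u''}$ is represented by a polynomial in the ratios $y_l/x_j$ with $j,l>k$, of degree at most $\lambda_{[k+1,j]}(u)$ in $x_j^{-1}$.

Let $\sigma\notin W_I$. Let $i_1,\ldots,i_r$ be the positions $i\le k$ with $\sigma(i)>k$, and let $j_1,\ldots,j_r$ be the positions $j>k$ with $\sigma(j)\le k$. Here $r\ge1$. At $\sigma$, the ratios above have degree $1$ when $i$ or $j$ is one of these positions, and degree $0$ otherwise. Also, $h(\sigma)$ counts the pairs $i<j$ with $\sigma(i)>k\ge\sigma(j)$, so it equals $\sum_p(j_p-i_p)$. Since $k\notin J(\bu)$,
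\[
\sum_t\varphi_{u_t}(\sigma)\le\sum_{p=1}^r\big(\Lambda_{[i_p,k]}(\bu)+\lambda_{[k+1,j_p]}(\bu)\big)\le\sum_{p=1}^r(j_p-i_p-1)<h(\sigma).
\]
So $\bu$ misses $k$, by Lemma~\ref{lem:criterion}.

By Theorem~\ref{thm:levi}(b), neither $s_k$ nor $Q_k$ appears in $QK_T$. When $k$ is $1$ or $n-1$, the variety $X_I$ is the flag variety of a window that is shorter by one, and the same theorem shows that the expansion is unchanged on passing to it. Repeating this proves (c) for $QK_T$. These statements pass to the other seven rings by specializing and taking lowest-order terms.

Every $H$-term appears in all eight rings. So it remains to find, for each $k\in J(\bu)$, an $H$-term with $k$ in its support. If $k\in\supp u_t$, any $H$-term will do, since it lies above $u_t$. Suppose that $\Lambda_{[a,k]}(\bu)>k-a$ for some $a<k$, and apply Lemma~\ref{lem:row} to $\bu|_{[a,k]}$. The second alternative is impossible, because $\Lambda_{[a,k]}(z)\le k-a$. So $k\in\supp z$. By Lemma~\ref{lem:monotone}, $z$ lies below an $H$-term of $\bu$. The last case of \eqref{eq:J} follows by the flip.
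\end{proof}

\section{The weak order support of the double Grothendieck product}

For $a\le k<b$, the \emph{wedge} on $[a,b]$ with \emph{apex} $k$ is
\[
w=(s_ks_{k-1}\cdots s_a)(s_{k+1}s_{k+2}\cdots s_{b-1}).
\]
Its inversions are $(a,j)$ for $a<j\le k$, $(i,b)$ for $k<i<b$, and $(a,b)$. We have $k\in\supp z$ if and only if some wedge with apex $k$ is $\le_Lz$. To see this, let $a$ be the position of the largest value of $z$ on $(-\infty,k]$, and let $b$ be the position of the smallest value on $(k,\infty)$. So the next result refines the non-quantum part of Theorem~\ref{thm:main}(a).

\begin{proposition}\label{prop:wedge}
Let $w$ be the wedge on $[a,b]$ with apex $k$. Then $w$ is $H$-covered by $\bu$ if and only if it is $K_T$-covered by $\bu$, and this happens if and only if all of the following hold:
\begin{enumerate}
\item[(i)] $\Lambda_{[a,j]}(\bu)\ge j-a$ for $a<j\le k$;
\item[(ii)] $\lambda_{[i,b]}(\bu)\ge b-i$ for $k<i<b$;
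\item[(iii)] $\Lambda_{[a,k]}(\bu)>k-a$, or $\lambda_{[k+1,b]}(\bu)>b-k-1$, or some $u_t$ has an inversion $(i,j)$ with $a\le i\le k<j\le b$.
\end{enumerate}
\end{proposition}

We will use the operators
\[
\bar\pi_if=\frac{x_i(f-s_if)}{x_{i+1}-x_i}.
\]
They satisfy the braid relations and $\bar\pi_i^2=-\bar\pi_i$, and the coefficient of $\Groth_z$ in a polynomial $f$ is the value of $\bar\pi_zf$ at $x=y$. If $w\le_Lz$, then $\bar\pi_z=\bar\pi_{zw^{-1}}\bar\pi_w$. Conversely, any $\bar\pi_v\bar\pi_w$ equals $\pm\bar\pi_z$ for some $z\ge_Lw$. Therefore
\begin{equation}\label{eq:cover}
\bar\pi_wf\ne0\iff\text{some }\Groth_z\text{ with }z\ge_Lw\text{ appears in }f.
\end{equation}

\begin{lemma}\label{lem:window}
If $w\in S_{[a,b]}$ is $K_T$-covered by $\bu$, then $\supp w\subseteq J(\bu|_{[a,b]})$.
\end{lemma}

\begin{proof}
Shift so that all the indices involved are positive. Let $F$ be the field of rational functions that are symmetric in $x_a,\ldots,x_b$. For $v\in S_{[a,b]}$, the operator $\bar\pi_v$ is $F$-linear. By \eqref{eq:cover}, $\bar\pi_v\Groth_u\ne0$ if and only if $v\le_Lu$. This triangularity shows that the $\Groth_v$ with $v\in S_{[a,b]}$ are linearly independent over $F$, so they form a basis of the field of all rational functions. It also shows that the expansion of $\Groth_u$ in this basis involves only $v\le_Lu$.

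Hence $\prod\Groth_{u_t}$ is an $F$-linear combination of products $\prod\Groth_{v_t}$ with $\bv\le_L\bu|_{[a,b]}$. By \eqref{eq:cover}, one of these products has a term $z\ge_Lw$. Theorem~\ref{thm:main} now gives $\supp w\subseteq\supp z\subseteq J(\bv)\subseteq J(\bu|_{[a,b]})$.
\end{proof}

We need one more observation, which follows from Lemma~\ref{lem:monotone}, positivity, and the factorization of Schubert polynomials. Let $D'$ and $D''$ be disjoint windows.
\begin{enumerate}
\item[($*$)] If $w'$ is $H$-covered by $\bu|_{D'}$, $w''$ is $H$-covered by $\bu|_{D''}$, and $w$ is an $H$-term of $(w',w'')$, then $w$ is $H$-covered by $\bu$.
\end{enumerate}
Indeed, choose terms $z'\ge_Lw'$ and $z''\ge_Lw''$ of the two restricted lists. Then $w$ is covered by $(z',z'')$. The terms of this pair are terms of the list $(u_t|_{D'}\,u_t|_{D''})_t$, which is $\le_L\bu$. The same holds for any number of disjoint windows.

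\begin{proof}[Proof of Proposition~\ref{prop:wedge}]
Write $r_j=s_{j-1}\cdots s_a$. Its inversions are the pairs $(a,i)$ with $a<i\le j$. Note that if (i) holds with equality at $j=k$, then \eqref{eq:superadditive} gives
\begin{equation}\label{eq:suffix}
\Lambda_{[i,k]}(\bu)\le k-i\qquad\text{for }a\le i\le k.
\end{equation}

\emph{Necessity.} Suppose that $w$ is $K_T$-covered. Assume that (i) fails, and let $j$ be the first index where it does. Then $\Lambda_{[a,j]}(\bu)=\Lambda_{[a,j-1]}(\bu)=j-1-a$, so every $u_t|_{[a,j]}$ fixes $j$. By \eqref{eq:suffix} with $j-1$ in place of $k$, we get $j-1\notin J(\bu|_{[a,j]})$. But $r_j\le_Lw$ is $K_T$-covered, and this contradicts Lemma~\ref{lem:window}. The proof of (ii) is symmetric. If (iii) fails, then \eqref{eq:suffix} and its analogue for $\lambda$ give $k\notin J(\bu|_{[a,b]})$, again contradicting Lemma~\ref{lem:window}.

\emph{Sufficiency.} We first show that (i) implies that $r_k$ is $H$-covered by $\bv=\bu|_{[a,k]}$. Suppose that $\Lambda_{[a,k]}(\bv)=k-a$. Then $k\notin J(\bv)$ by \eqref{eq:suffix}. By Lemma~\ref{lem:row} and Theorem~\ref{thm:main}, $\bv$ has an $H$-term $z\in S_{[a,k]}$ with $\Lambda_{[a,k]}(z)=k-a$. This means that $z(a)=k$, so $r_k\le_Lz$.

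If instead $\Lambda_{[a,k]}(\bv)>k-a$, let $j$ be the last position counted by any $\Lambda_{[a,k]}(v_t)$, and replace that $v_t$ by $v_t|_{[a,j-1]}$. This lowers $\Lambda_{[a,k]}(\bv)$ by one and preserves (i). Repeat until equality holds, and apply Lemma~\ref{lem:monotone}.

By the flip, (ii) implies that $w''=s_{k+1}\cdots s_{b-1}$ is $H$-covered by $\bu|_{[k+1,b]}$. We now use (iii).

\emph{Case 1.} Suppose that $\Lambda_{[a,k]}(\bu)>k-a$. Then $\bu|_{[a,k]}$ satisfies (i) with $k+1$ in place of $k$, so it $H$-covers $r_{k+1}$. Shift so that $a=1$. Then $\Sch_{r_{k+1}}=x_1^k$ is invariant under $s_j$ for $j>k$. Since $w=r_{k+1}w''$, the divided difference $\partial_w$ sends $\Sch_{r_{k+1}}\Sch_{w''}$ to $1$. So $w$ is an $H$-term of $(r_{k+1},w'')$, and ($*$) applies. The case $\lambda_{[k+1,b]}(\bu)>b-k-1$ follows by the flip.

\emph{Case 2.} Otherwise (i) and (ii) are equalities at $j=k$ and $i=k+1$, and some entry, say $u_1$, has an inversion across $k$ inside $[a,b]$. Put $v_t=u_t|_{[a,k]}\,u_t|_{[k+1,b]}$. By the equality case above and its flip, $\bv$ has an $H$-term $z_0\in S_{[a,k]}\times S_{[k+1,b]}$ with $z_0(a)=k$ and $z_0(b)=k+1$.

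The permutation $s_kv_1$ has one more inversion than $v_1$. It joins the position of the largest value of $u_1$ on $[a,k]$ to the position of the smallest value on $[k+1,b]$. By assumption this is an inversion of $u_1$, so $s_kv_1\le_Lu_1$. By Lemma~\ref{lem:monotone}, the list $(s_kv_1,v_2,\ldots,v_m)$ has an $H$-term $z\ge_Lz_0$. Comparing lengths gives $z=s_iz_0$ for some $i$. As $z\ge s_kv_1$ and $k\notin\supp z_0$, we must have $i=k$. Then $w\le_Ls_kz_0$, and Lemma~\ref{lem:monotone} shows that $w$ is $H$-covered by $\bu$.

Every $H$-term is a $K_T$-term, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By \cite{Tenner}, $w$ avoids $321$ and $3412$ if and only if it is \emph{boolean}, meaning that its reduced words have no repeated letter. Call $k$ a \emph{peak} of a boolean $w$ if $s_{k-1}$ and $s_{k+1}$ both precede $s_k$ in its reduced words.

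If $k$ is a peak, then $w=w'w''s_k$ with $\max\supp w'=k-1$ and $\min\supp w''=k+1$. The values $k,w(k),w(k+1),k+1$ then appear in this order and form a $2413$ pattern. If there is no peak, then $w$ is a product of wedges on disjoint windows, and the inversions listed above show that it avoids $2413$. So the permutations in (a) are exactly these products of wedges.

(a) Suppose that such a $w$ is $K_T$-covered. Then so is each of its wedges. The conditions of Proposition~\ref{prop:wedge} depend only on $\bu|_{[a,b]}$, so each wedge is $H$-covered by the restriction of $\bu$ to its window. Now apply ($*$). The converse is clear.

(b) Shift so that $D=\supp w$ consists of positive integers, and set all $y_j=1$. Put $X_j=x_1\cdots x_j$, so that $\Groth_{s_j}=1-X_j$. The operator $\bar\pi_j$ commutes with $X_i$ for $i\ne j$, and
\[
\bar\pi_j1=0,\qquad\bar\pi_jX_j=-X_j,\qquad\bar\pi_jX_j^2=-X_j^2-X_{j-1}X_{j+1}.
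\]
If $w$ is not boolean, let $f=\prod_{j\in D}(1-X_j)$. Then $\bar\pi_wf=\pm\prod_{j\in D}X_j$. If $w$ is boolean with a peak $k$, let $f=(1-X_k)^2g$, where $g$ is the product of the $1-X_j$ over $j\in D\setminus\{k-1,k,k+1\}$. Then
\[
\bar\pi_kf=(2X_k-X_k^2-X_{k-1}X_{k+1})\,g,\qquad\text{so}\qquad\bar\pi_wf=\bar\pi_{ws_k}\bar\pi_kf=\pm\prod_{j\in D\setminus\{k\}}X_j.
\]
In both cases $\Groth_w$ has coefficient $\pm1$ in $f$, and $f$ is a product of fewer than $\ell(w)$ factors $\Groth_{s_j}$. Divide these factors into two groups by the parity of $j$. In the second case, move one copy of $\Groth_{s_k}$ to the other group. Within each group the indices are distinct and nonadjacent. So $f=\Groth_u\Groth_v$ with $\ell(u)+\ell(v)<\ell(w)$.

(c) For $\ell(w)\le1$ the equivalence follows from Theorem~\ref{thm:main}. Let $\ell(w)\ge2$. We choose $k$ so that $w$ lies below no $k$-Grassmannian permutation whose shape is a single row or a single column. These permutations are $s_l\cdots s_{k+1}s_k$ and $s_l\cdots s_{k-1}s_k$. If $\supp w$ has elements on both sides of some integer $k$, take that $k$. Otherwise $\supp w=\{j,j+1\}$. In this case take $k=j+1$ if $s_{j+1}s_j\le w$, and $k=j$ if not.

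Let $\nu$ be a partition of least size whose $k$-Grassmannian permutation lies above $w$. Then $\nu$ contains $(2,1)$. Let $\bu$ consist of $|\nu|-1$ copies of $s_k$. Its $H$-terms are $k$-Grassmannian of size $|\nu|-1$, so none lies above $w$. By Lenart's Pieri rule \cite{Lenart}, multiplication by $\Groth_{s_k}$ adds any nonempty set of boxes in distinct rows and columns, with a sign that depends only on the number of boxes. We can reach $\nu$ in $|\nu|-1$ such steps, by going from $(1)$ to $(2,1)$ in one of them. So $\nu$ gives a $K$-term above $w$.
\end{proof}

\subsection{Examples}

\subsubsection{A wedge of length three}
The wedge on $[1,4]$ with apex $2$ is $3142$. It is covered by $\bu$ exactly when $1$ and $3$ each occur as a descent, and in addition one of them occurs twice or some entry has an inversion from $\{1,2\}$ to $\{3,4\}$. Thus it is covered by $(2143,2134)$ and by $(2143,1324)$, but not by $(2134,1243)$.

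\subsubsection{Grassmannian and non-Grassmannian products}
For two Grassmannian permutations with the same descent, Buch \cite[\S7]{Buch} showed that every $K$-term is contained in the union of the shapes of the $H$-terms. This does not extend to general permutations. The $H$-terms of $(2143,1324)$ are $4123$, $3142$, $2413$ and $2341$, and all four lie below $4231$ in Bruhat order. By the proof of Theorem~\ref{thm:weak}(b), the permutation $3412$ is a $K$-term, and $3412\not\le4231$.

\end{document}
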